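\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\T}{{\bf T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cc}{{\bf c}}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathbb M}
\newcommand{\sw}{\mathsf w}
\newcommand{\vac}{|0\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\pr}{pr}
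\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\Res}{Res}

\title{Corner vertex algebras, non-localized spiked instantons\\ and Hilbert schemes of toric divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rap\v{c}\'ak, Soibelman, Yang and Zhao constructed an action of the vertex algebra at the corner on the localized critical cohomology of the moduli space of spiked instantons. We prove that, at generic level, the truncation $\W_{r_1,r_2,r_3}$ of $\W_{1+\infty}$ acts with no framing parameter inverted, and that it still acts when mass terms are added to the potential. It also acts on the punctual critical cohomology attached to any equivariant square matrix with determinant $x_1^{r_1}x_2^{r_2}x_3^{r_3}$. For the Hilbert scheme of this divisor we obtain the vacuum module. The full critical cohomology is the vacuum module if and only if $r_1r_2r_3=0$.
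\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivations from mathematics}

The AGT correspondence \cite{AGT} predicts that a $\W$-algebra acts on the equivariant cohomology of a moduli space of instantons. For instantons on $\C^2$ this was proved in \cite{SV,MO} with the equivariant parameters inverted. For the intersection cohomology of Uhlenbeck spaces the localization was removed in \cite{BFN}. The framing parameters are the highest weights of the modules. Inverting them therefore discards the special highest weights, where reducible modules occur.

Rap\v{c}\'ak, Soibelman, Yang and Zhao \cite{RSYZ} replaced $\C^2$ by the divisor
\[
S_{\vec r}=\{x_1^{r_1}x_2^{r_2}x_3^{r_3}=0\}\subset\C^3 .
\]
Their main result \cite[Theorem 4.3.1]{RSYZ} is an action of the corner vertex algebra of \cite{GR} on the critical cohomology $V_{\vec r}$ of the moduli space of spiked instantons. In \cite[\S10.4]{RSYZ} this action is transported from a Fock space along a hyperbolic restriction map. That map is invertible only over the field of rational functions in the framing parameters, so the proof gives an action on localized cohomology.

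Cao, Okounkov, Zhou and Zhou \cite{COZZ} have since constructed Yangian actions on critical cohomology for general framed potentials. Spiked instantons and MacMahon modules are among their examples, and the corner algebra enters there as an associative quotient of the Yangian. The relations of the vertex algebra are infinite sums of elements of the Yangian. When several $r_c$ are nonzero they have, to our knowledge, been verified only by comparison with a Fock space. Such a comparison says nothing about torsion classes, and it is not available for a general potential.

We replace it by an intrinsic criterion (Theorem \ref{thm:rank}). Suppose that the spectrum of the tautological classes on a Yangian module fits into $r_1+r_2+r_3$ planar sectors and finitely many rays. Then all the relations of the corner algebra hold on that module. In geometry the hypothesis is an elementary statement about representations of the Jacobi algebra. No purity or freeness of the cohomology is needed.

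\begin{rmk}\rm
Two definitions of the corner algebra appear in \cite[\S9.2]{RSYZ} as conjecturally equivalent: a truncation of $\W_{1+\infty}$, and an intersection of kernels of screening operators. In this paper $\W_{\vec r}$ is the truncation, in its free field form \cite{PR}. It is contained in the screening kernel, which we denote by $\W^{scr}_{\vec r}$. After localization the whole Heisenberg algebra acts, so the difference is invisible. Without localization it matters: we show that the action of $\W^{scr}_{1,1,1}$ does not preserve the non-localized cohomology.
\end{rmk}

\subsection{About the vacuum module}

Spiked instantons are framed by a direct sum of structure sheaves of planes. One can frame instead by the structure sheaf of $S_{\vec r}$. For $\vec r=(0,0,r)$, Chuang, Creutzig, Diaconescu and Soibelman \cite{CCDS} identified the localized Borel--Moore homology of the Hilbert scheme of points of $S_{\vec r}$ with the vacuum module. They asked for a version with vanishing cycles, and for general $\vec r$. Building on \cite{BR}, Butson conjectured that framing by the structure sheaf gives the vacuum module, and that framing by a direct sum of structure sheaves gives a tensor product of vacuum modules \cite[Conjectures 4.9 and 4.10]{Bu}.

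Theorem \ref{thm:vacuum} answers these questions on $\C^3$. With the algebra $\W_{\vec r}$, the prediction always holds for cohomology supported on the punctual locus. For the full critical cohomology it holds exactly when none of the divisors contains all three coordinate planes.

\subsection{Contents of the paper}

In \S\ref{sec:quiver} we define the moduli spaces and the Hecke operators. In \S\ref{sec:main} we recall the affine Yangian, state the results and outline the proof. In \S\ref{sec:univ} we turn graded Yangian modules into modules over a universal vertex algebra. In \S\ref{sec:rank} we prove the criterion, and in \S\ref{sec:action} we apply it. The Yangian relations are checked in Appendix \ref{app}.

\section{Framed quivers and their critical cohomology}\label{sec:quiver}

\subsection{Framed quiver with potential}

Let $h_1+h_2+h_3=0$; in the notation of \cite{RSYZ}, $h_c=-\hbar_c$. Put $F=\C(h_1,h_2)$ and
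\[
\sigma=h_1h_2h_3,\quad \sigma_2=h_1h_2+h_1h_3+h_2h_3,\quad
\zeta(z)=\prod_c(z+h_c),\quad g(z)=\prod_c\frac{z+h_c}{z-h_c}=-\frac{\zeta(z)}{\zeta(-z)} .
\]
Let $\epsilon_c$ be the standard basis of $\Z^3$ and $\delta=(1,1,1)$. We order $\Z^3$ componentwise. A point $a\in\Z^3$ has {\it degree} $|a|=\sum a_c$ and {\it content} $a\cdot h=\sum a_ch_c$. The content map has kernel $\Z\delta$. Its image $\Lambda$ is also the image of $\N^3$.

Let $\T$ be a torus with characters $h_c,\mu_a,\nu_a$, $1\le a\le k$, written additively, where $h_1,h_2$ are linearly independent. Give the letter $x_c$ weight $h_c$.

\begin{defn}\rm
A {\it framing matrix} is a $k\times k$ matrix $\Phi$ over $\C\langle x_1,x_2,x_3\rangle$ such that $\Phi_{ab}$ is homogeneous of weight $\nu_a-\mu_b$, and whose commutative image $\bar\Phi$ has nonzero determinant. By homogeneity, $\det\bar\Phi=x^{\vec r}G(x_1x_2x_3)$ with $G(0)\neq0$. We call $\vec r\in\N^3$ the {\it type} of $\Phi$.
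\end{defn}

Consider tuples of operators $B_1,B_2,B_3$ on $\C^n$, vectors $I_1,\dots,I_k$ and covectors $J_1,\dots,J_k$. A tuple is {\it stable} if the $I_a$ generate $\C^n$ under the $B_c$. Let $X_n$ be the quotient of the stable locus by $GL_n$. It is smooth of dimension $2n^2+2kn$, and its map $\varpi:X_n\to X_n^0$ to the affine quotient is projective. Let $\VV$ be the tautological bundle, with Chern roots $\lambda_1,\dots,\lambda_n$. The torus acts so that
\[
B_c:\VV\otimes h_c\to\VV,\qquad I_a:\mu_a\to\VV,\qquad J_a:\VV\to\nu_a
\]
are equivariant. It preserves the potential
\[
\sw=\sw_0+\sum_{a,b}J_a\Phi_{ab}(B)I_b,\qquad \sw_0=\tr B_3[B_1,B_2].
\]
Let $\varphi_\sw$ be the perverse sheaf of vanishing cycles along $\sw=0$. The {\it full} and the {\it punctual} critical cohomology are
\[
V_\Phi=\bigoplus_n H^*_\T(X_n,\varphi_\sw)\otimes_{\C[h_1,h_2]}F,\qquad
V^\circ_\Phi=\bigoplus_n H^*_{\T,\,\varpi^{-1}(0)}(X_n,\varphi_\sw)\otimes_{\C[h_1,h_2]}F .
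\]
The second is cohomology with supports. Their graded pieces are finitely generated over $R=H^*_\T(\mathrm{pt})\otimes_{\C[h_1,h_2]}F$, a polynomial ring over $F$. The subscript $\loc$ denotes extension of scalars to the fraction field of $R$.

Let $\mathcal E$ be the $\C[x_1,x_2,x_3]$-module with generators $I_b$ and relations $\sum_b\bar\Phi_{ab}I_b=0$. On $\varpi^{-1}(0)$ stability forces $J_a=0$. Hence the critical points in $\varpi^{-1}(0)$ are the quotients of $\mathcal E$ of length $n$ supported at the origin.

\begin{exa}\rm
Take $\Phi=\diag(x_{c_1},\dots,x_{c_k})$, with $r_c$ entries equal to $x_c$, and independent $\mu_a$. This gives the spiked instantons. Since $\varphi_\sw$ is self-dual, the space $V_{\vec r}\otimes F$ of \cite{RSYZ} consists of the invariants in $V_\Phi$ of the Weyl group of $\prod_c GL_{r_c}$.
\end{exa}

\begin{exa}\rm
Take $k=1$ and a word $\Phi=\omega=x_{c_m}\cdots x_{c_1}$ of multidegree $\vec r$. Then $\mathcal E=\mathcal O_{S_{\vec r}}$. The same framing arises from spiked instantons with the nilpotent mass term $-\sum_{i<m}J_iI_{i+1}$, as in \cite{CCDS}. Indeed, put $I'_{i+1}=I_{i+1}-B_{c_i}I_i$ and $J_i'=J_i-J_mB_{c_m}\cdots B_{c_{i+1}}$. The massive potential becomes $\sw_0+J_m\omega(B)I_1-\sum_{i<m}J_i'I'_{i+1}$, and the last term is a nondegenerate quadratic form.
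\end{exa}

\subsection{Hecke operators}

Let $C_n\subset X_n\times X_{n+1}$ consist of the pairs in which the first representation is the quotient of the second by a line $\LL$ killed by all $B_c$ and $J_a$. Both projections are proper, and the two pullbacks of $\sw$ agree. Put $\lambda=c_1(\LL)$. For a polynomial $p$ let $\tilde e[p]=\pr_{2*}p(\lambda)\pr_1^*$ and $\tilde f[p]=\pr_{1*}p(\lambda)\pr_2^*$. Define
\begin{equation}\label{eq:hecke}
e[p]=-\frac{\tilde e[p]}{\sigma},\qquad f[p]=(-1)^{k+1}\frac{\tilde f[p]}{\sigma},\qquad
\psi(z)=\prod_{a=1}^k\frac{z-\nu_a}{z-\mu_a}\prod_{i=1}^n g(z-\lambda_i).
\end{equation}
Rational functions are expanded at $z=\infty$, and $\oint$ will denote the coefficient of $z^{-1}$.

\section{Reminder on the affine Yangian and main result}\label{sec:main}

\subsection{The affine Yangian}

The affine Yangian $Y$ of $\mathfrak{gl}(1)$ over $F$ has generators $e_j,\psi_j,f_j$, $j\ge0$, of degrees $1,0,-1$; see \cite{T} and \cite[\S7.1]{RSYZ}. Write $e[\lambda^j]=e_j$, $f[\lambda^j]=f_j$ and $\psi(z)=1+\sigma\sum\psi_jz^{-j-1}$. The $\psi_j$ commute, and
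\begin{equation}\label{eq:Y}
\begin{gathered}
{[e[p],f[q]]}=\sigma^{-1}\oint p(z)q(z)\psi(z),\\
\psi(z)e[p]=e[g(z-\lambda)p]\,\psi(z),\qquad f[p]\psi(z)=\psi(z)f[g(z-\lambda)p].
\end{gathered}
\end{equation}
There are also quadratic and cubic relations among the $e_j$, and the opposite relations among the $f_j$. Thus $e_j\leftrightarrow f_j$, $\psi_j\mapsto\psi_j$ is an anti-automorphism. We use the following known facts.
\begin{enumerate}
\item[(Y1)] $Y=Y^+\otimes F[\psi_0,\psi_1,\dots]\otimes Y^-$, where $Y^+$ and $Y^-$ are generated by the $e_j$ and by the $f_j$ \cite{T}.
\item[(Y2)] $Y^+$ is the equivariant COHA of $\C^3$, tensored with $F$. The map
\[
\sh:\ e[p_n]\cdots e[p_1]\longmapsto\sum_{w\in S_n}\mathrm{sgn}(w)\,w\Big(\prod_jp_j(z_j)\prod_{i<j}\zeta(z_j-z_i)\Big)
\]
is well defined and injective on $Y_n^+$ \cite{SV,AS,Da}, \cite[\S\S7.1--7.2]{RSYZ}.
\item[(Y3)] The reduction of the equivariant COHA modulo $(h_1,h_2)$ is the enveloping algebra of the Lie algebra with basis $t_{l,a}$, $l\ge1$, $a\geq0$, and bracket $[t_{l,a},t_{n,b}]=(an-bl)t_{l+n,a+b-1}$. The generator $e_a$ reduces to a nonzero multiple of $t_{1,a}$ \cite[Theorem A]{Da}.
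\end{enumerate}
Let $d$ be the coefficient of $z^{-4}$ in $(6\sigma)^{-1}\log\psi(z)$. Then $[d,e[p]]=e[\lambda p]$ and $[d,f[p]]=-f[\lambda p]$, so $e_0,f_0,d$ generate $Y$. The element $\psi_0$ is central. For $K\in\Lambda$ put $Y_K=Y/(\sigma\psi_0+K)$.

\begin{prp}\label{prp:hecke}
If $\Phi$ has type $\vec r$ and $K=\vec r\cdot h$, then \eqref{eq:hecke} defines $R$-linear actions of $Y_K$ on $V^\circ_\Phi$ and $V_\Phi$. They commute with the natural map $V_\Phi^\circ\to V_\Phi$.
\end{prp}

Statements of this kind are proved in \cite{VV,COZZ}. Since we need a version with supports, a proof is included in Appendix \ref{app}.

\subsection{Free fields and the algebra $\W_{\vec r}$}

Let $\cc=(c_1,\dots,c_m)$ be a sequence in $\{1,2,3\}$ with $\sum\epsilon_{c_i}=\vec r$. Put
\[
K=\vec r\cdot h,\qquad \kappa_i=-\frac{h_{c_i}}{\sigma},\qquad \mu_i^0=\sum_{j<i}h_{c_j},\qquad \rho_i=\mu_i^0+\frac{h_{c_i}-K}2 .
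\]
Let $\HH_\cc$ be the Heisenberg vertex algebra with $[b^i_n,b^j_l]=n\kappa_i\delta_{ij}\delta_{n+l,0}$, and let $P=\sum b^i$. Let $\FF_\cc(\mu)$ be the Fock module on which $b_0^i=\kappa_i(\mu_i-\mu_i^0)$. It is a $Y_K$-module, in which $e_0=P_{-1}$, $f_0=-P_1$, and $d$ differs by a scalar from
\begin{align*}
D={}&\sum_i\Big(\frac1{2\kappa_i^2}\sum_{n,l>0}(b^i_{-n-l}b^i_nb^i_l+b^i_{-n}b^i_{-l}b^i_{n+l})
+\sum_{l>0}\Big(\frac{\sigma(l-1)}2+\frac{\mu_i}{\kappa_i}\Big)b^i_{-l}b^i_l\Big)\\
&+\sigma\sum_{i<j}\sum_{l>0}l\,b^j_{-l}b^i_l .
\end{align*}
A {\it sector} of colour $c$ is a set $\mu+\N h_a+\N h_b$, where $\{a,b,c\}=\{1,2,3\}$. The eigenvalues of $\psi(z)$ on $\FF_\cc(\mu)$, with multiplicities, are
\begin{equation}\label{eq:fock}
\prod_{i=1}^m\Big(\frac{z-\mu_i-h_{c_i}}{z-\mu_i}\prod_{u\in\eta_i}g(z-u)\Big),
\end{equation}
where $\eta_i$ runs over the Young diagrams in the sector of colour $c_i$ with apex $\mu_i$. This is the standard tensor product of Fock modules, written in our normalization; see \cite[\S\S7--8]{SV} and \cite[\S\S6.4, 8.2, 8.3, 10.1]{RSYZ}.

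Put $s_i=\sum_{j<i}\rho_jh_{c_j}-\sum_{j>i}\rho_jh_{c_j}$. The sums telescope to $s_i=\rho_i^2+(h_{c_i}^2-K^2)/4$. Define
\begin{align*}
T&=\sum_i\Big(\frac{(b^i)^2}{2\kappa_i}-\rho_i\partial b^i\Big),\\
U&=\sum_i\Big(\frac{(b^i)^3}{6\kappa_i^2}-\frac{\rho_i}{2\kappa_i}b^i\partial b^i+\frac{2\rho_i^2+s_i}{12}\partial^2b^i\Big)+\frac\sigma4\sum_{i<j}(b^i\partial b^j-b^j\partial b^i).
\end{align*}

\begin{defn}\rm
$\W_\cc\subset\HH_\cc$ is the vertex subalgebra generated by $P,T,U$.
\end{defn}

By Proposition \ref{prp:pit} below, this algebra and its three generators depend only on $\vec r$. We therefore write $\W_{\vec r}$. It lies in $\W^{scr}_{\vec r}$ by \cite{PR}, \cite[\S10]{RSYZ}.

Let $P_n,L_n,U_n$ be the modes of $P,T,U$ of degree $-n$. Wick's formula gives
\begin{gather*}
D=U_0+\frac K2L_0+\frac\sigma2\sum_{l>0}lP_{-l}P_l+\text{scalar},\qquad [P_n,U_0]=nL_n,\qquad [L_n,P_l]=-lP_{n+l},\\
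L_1U=0,\qquad L_2U=\sum_i\Big(\frac1{2\kappa_i}-2\rho_i^2+2s_i\Big)b^i=-\frac{\sigma_2+K^2}2\,P .
\end{gather*}
In particular $e_1=L_{-1}$ and $f_1=-L_1$. Put $\tilde d=d-\frac K2L_0-\frac\sigma2\sum_{l>0}lP_{-l}P_l$. On every Fock module the modes are then recovered from the Yangian by
\begin{equation}\label{eq:dict}
\begin{gathered}
P_{-1}=e_0,\qquad P_0=\psi_1,\qquad P_1=-f_0,\qquad L_0=\psi_2/2,\\
nP_{-n-1}=[e_1,P_{-n}],\qquad nP_{n+1}=[f_1,P_n]\qquad(n>0),\\
nL_n=[P_n,\tilde d],\qquad 2nU_n=[L_n,\tilde d]+\frac{\sigma_2+K^2}2\binom{n+1}3P_n\qquad(n\ne0),\\
3U_0=[L_1,U_{-1}].
\end{gathered}
\end{equation}
These formulas involve $\cc$ only through $K$, and they make sense on any $\N$-graded $Y_K$-module. Conversely, $\tilde d-U_0$ is a scalar on a Fock module. So all $e_j,f_j,\psi_j$ are expressed there through the modes, again by formulas depending only on $K$.

\subsection{Main result}

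\begin{thm}\label{thm:main}
Let $\Phi$ be a framing matrix. Assume one of the following.
\begin{enumerate}
\item[(a)] $V=V_\Phi^\circ$, and $\vec r$ is the type of $\Phi$.
\item[(b)] $V=V_\Phi$, where $\Phi=\diag(\omega_1,\dots,\omega_k)+\mathsf m$ for nonempty words $\omega_a$ and a constant matrix $\mathsf m$, and $\vec r$ is the multidegree of $\omega_1\cdots\omega_k$.
\end{enumerate}
Then \eqref{eq:hecke} and \eqref{eq:dict} define an $R$-linear action of the vertex algebra $\W_{\vec r}$ on $V$. It has the same submodules as the Yangian action.

In particular, $\W_{\vec r}$ acts on the cohomology $V_{\vec r}\otimes F$ of spiked instantons, and on its specialization at any value of the framing parameters.
\end{thm}

Now let $\Phi=\diag(\omega_1,\dots,\omega_k)$, where $\omega_a$ is a word of multidegree $\vec r_a\ne0$. Take $\mu_1=0$, and let $h_1,h_2,\mu_2,\dots,\mu_k$ be a basis of the characters of $\T$. Let $\cc_a$ be $\omega_a$ read from right to left. Form the Fock module of the concatenation $\cc_1\cdots\cc_k$, taking on the $a$-th block the parameters $\mu_i^0$ of $\cc_a$ shifted by $\mu_a$. The formula for $D$ shows that
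\[
\W(\omega)=\big(\W_{\cc_1}\otimes\cdots\otimes\W_{\cc_k}\big)_\loc
\]
is a submodule. For $k=1$ it is the vacuum module of $\W_{\vec r_1}$. If all the words are letters, it is the whole Fock module, which is the case treated in \cite{RSYZ}.

\begin{thm}\label{thm:vacuum}
\leavevmode
\begin{enumerate}
\item $(V_\Phi^\circ)_\loc$ is isomorphic to $\W(\omega)$.
\item If no $\omega_a$ contains all three letters, then $(V_\Phi^\circ)_\loc\to(V_\Phi)_\loc$ is an isomorphism. Otherwise this map has a nonzero kernel, and the degree zero part of $(V_\Phi)_\loc$ generates a proper quotient of $\W(\omega)$.
\end{enumerate}
\end{thm}

Thus for $k=1$ and $r_1r_2r_3\ne0$ the full cohomology is isomorphic, as a graded Yangian module, neither to $\W_{\vec r}$ nor to $\W^{scr}_{\vec r}$. The next statement shows that $\W_{\vec r}$ cannot be replaced by $\W^{scr}_{\vec r}$ in Theorem \ref{thm:main}.

\begin{prp}\label{prp:sharp}
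The free field action of $\W^{scr}_{1,1,1}$ on the localization of $V_{1,1,1}$ does not preserve the image of $V_{1,1,1}\otimes F$.
\end{prp}

The proof of Theorem \ref{thm:main} has four steps.

Step 1: Every $\N$-graded $Y_K$-module is a module over a universal vertex algebra $\W^K$. The ideals of $\W^K$ form a chain, and $\W_{\vec r}=\W^K/\II_{\vec r}$ (\S\ref{sec:univ}).

Step 2: A simple module whose spectrum is bounded by $|\vec r|$ sectors is a subquotient of a Fock module of $\W_{\vec r}$ (\S\ref{subsec:simple}).

Step 3: The ideal $\II_{\vec r}$ equals its own square. This lets us pass from simple modules to all modules (\S\ref{subsec:crit}).

Step 4: The spectrum of the critical cohomology satisfies the bound (\S\ref{subsec:proof}).

\begin{rmk}\rm
The coefficients in \eqref{eq:hecke} and \eqref{eq:dict} lie in $A=\C[h_1,h_2,\sigma^{-1}]$. Hence the $A$-form of $\W_{\vec r}$ generated by $P,T,U$ acts on the cohomology with coefficients in $A$, modulo its $A$-torsion. This action specializes to every level with $\sigma\neq0$. We do not prove that the relations of $\W_{\vec r}$ hold on the $A$-torsion.
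\end{rmk}

\section{Yangian modules as vertex algebra modules}\label{sec:univ}

In \S\S\ref{sec:univ}--\ref{sec:rank} the ground field is an algebraically closed extension $\kk$ of $F$, and modules are $\N$-graded. A module is {\it admissible} if its graded pieces are finite-dimensional. Its {\it weights} are the eigenvalues of $\psi(z)$.

For a finitely supported function $v:\kk\to\Z$ put $g^v=\prod_ug(z-u)^{v(u)}$. The divisor of $g^v$ is the product of $v$ and a fixed nonzero element of the group ring of $\kk$. This ring is a domain, so $g^v$ determines $v$.

\subsection{A residue formula}

Let $M$ be admissible. Since $e[\lambda p]=[d,e[p]]$, the polynomials $p$ with $e[p]M_n=0$ form a nonzero ideal. The same holds for $f$, and so $\psi(z)$ is rational on $M_n$. The Chinese remainder theorem gives decompositions $e[p]=\sum_{u\in\kk}e_u[p]$ and $f[p]=\sum_uf_u[p]$, where the $u$-th summand depends only on a jet of $p$ at $u$. By \eqref{eq:Y}, $e_u[p]$ multiplies weights by $g(z-u)$, $f_u[p]$ divides them by $g(z-u)$, and
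\begin{equation}\label{eq:local}
[e_u[p],f_{u'}[q]]=\delta_{uu'}\,\sigma^{-1}\Res_{z=u}\,p(z)q(z)\psi(z).
\end{equation}

\begin{lmm}\label{lem:res}
Let $x\in M$ be an eigenvector of weight $\Psi$. Let $u_1,\dots,u_n\in\kk$ satisfy $u_i-u_j\ne h_c$ for all $i,j,c$, and assume that all $f_{u_j}[q]$ kill $x$. Then for $y\in Y^+_n$,
\[
f_{u_n}[q_n]\cdots f_{u_1}[q_1]\,y\,x=(-\sigma)^{-n}\Res_{z_1=u_1}\cdots\Res_{z_n=u_n}\frac{\sh(y)\prod_jq_j(z_j)\Psi(z_j)}{\prod_{i<j}\zeta(z_j-z_i)}\cdot x .
\]
\end{lmm}
\begin{pf}
Take $y=e[p_n]\cdots e[p_1]$ and move the $f$'s to the right using \eqref{eq:local}. The surviving terms are indexed by permutations $w$, where $f_{u_j}$ is contracted with $e[p_{w(j)}]$. Moving the resulting $\psi$'s to $x$ contributes the factor $g(z_i-z_j)=-\zeta(z_i-z_j)/\zeta(z_j-z_i)$ for each $i<j$ with $w(i)>w(j)$. These factors are regular at $(u_1,\dots,u_n)$. Summing over $w$ gives the formula.
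\end{pf}

\subsection{The universal vertex algebra}

\begin{lmm}\label{lem:faithful}
Suppose that $y\in Y_K$ kills the vectors of degree $\le N$ in every Fock module $\FF_\cc(\mu)$ with $\sum h_{c_i}=K$. Then it does so in every $\N$-graded $Y_K$-module.
\end{lmm}
\begin{pf}
We may assume that $y$ is homogeneous, of degree $l$. Write $y=\sum_jy_j$ with $y_j\in Y^+_{j+l}\otimes\kk[\psi_1,\psi_2,\dots]\otimes Y^-_{-j}$. It suffices to show that $y_j=0$ for $j\le N$. Suppose that the least $j$ with $y_j\neq0$ is at most $N$.

Appending copies of $(1,2,3)$ to $\cc$ does not change $K$, so $m$ can be taken as large as we like. Let $\mu$ be general, and choose disjoint lists $Z,Z'$ of $j$ and $j+l$ of the $\mu_i$. Consider
\[
\langle0|\prod_{u\in Z'}f_u[1]\cdot y\cdot\prod_{u\in Z}e_u[1]\,\vac .
\]
Only $y_j$ contributes. Apply Lemma \ref{lem:res} and its image under the anti-automorphism. The result is a nonzero multiple of the value of the nonzero polynomial $(\sh\otimes1\otimes\sh)(y_j)$ at $Z'$, the vacuum eigenvalues $\psi_1(\mu),\psi_2(\mu),\dots$, and $Z$.

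The coefficient of $z^{-t-1}$ in the logarithm of the vacuum weight has leading term $-\sum_ih_{c_i}\mu_i^t$. By the Vandermonde determinant, $Z$, $Z'$ and any given finite set of the $\psi_t(\mu)$, $t\geq 1$, are algebraically independent for large $m$. So the matrix coefficient is nonzero for some $\mu$, a contradiction.
\end{pf}

Consider the graded product of the vertex algebras $\HH_\cc$ over all $\cc$ with $\sum h_{c_i}=K$. Let $\W^K$ be the subalgebra generated by the three vectors whose components are $P$, $T$ and $U$. It maps onto each $\W_\cc$. The following is the form we need of the correspondence between $Y$ and $\W_{1+\infty}$, which is developed in \cite{SV,P,GGLP,GRZ}.

\begin{prp}\label{prp:univ}
Formulas \eqref{eq:dict} make every $\N$-graded $Y_K$-module into a $\W^K$-module, with the same submodules.
\end{prp}
\begin{pf}
A vector of $\W^K$ is built from $P,T,U$ by $n$-th products. Define its modes by \eqref{eq:dict} and the associativity formula
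\begin{equation}\label{eq:assoc}
(a_{(n)}b)_{(l)}=\sum_{t\ge0}(-1)^t\binom nt\big(a_{(n-t)}b_{(l+t)}-(-1)^nb_{(n+l-t)}a_{(t)}\big).
\end{equation}
On vectors of degree $\le N$ all sums are finite, with bounds independent of the module. So each mode acts there by an element of $Y_K$ independent of the module.

Three things must be checked: independence of the chosen expression, the module axioms, and the expressions of $e_j,f_j,\psi_j$ through modes. In degrees $\le N$, each instance asserts that some element of $Y_K$ acts by zero. This holds on Fock modules, so Lemma \ref{lem:faithful} applies.
\end{pf}

\subsection{Plane partitions}

For a monic polynomial $Q$ of degree $k$ put $\MM_Q=Y^+/\sum_pY^+e[Qp]$.

\begin{lmm}\label{lem:weyl}
The Hilbert series of $\MM_Q$ is bounded coefficientwise by $\prod_{l\ge1}(1-q^l)^{-kl}$. In particular, every admissible highest weight module has subexponential growth.
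\end{lmm}
\begin{pf}
Treat $h_1,h_2$ and the lower coefficients of $Q$ as variables of positive cohomological degree. By the graded Nakayama lemma it suffices to prove the bound when they all vanish. Then (Y3) applies, and the left ideal is generated by the $t_{1,a}$ with $a\geq k$.

This ideal contains $t_{l,j}$ for all $j\ge kl$, by induction on $l$. Indeed, for $j\ge k(l+1)$ there are at least two pairs $a\ge k$, $b\ge kl$ with $a+b-1=j$. For at least one of them, $[t_{1,a},t_{l,b}]=(al-b)t_{l+1,j}$ is nonzero. The PBW theorem gives the bound.

An admissible highest weight module is a quotient of some $\MM_Q$, and the product converges for $|q|<1$.
\end{pf}

Let $\mu_1,\dots,\mu_k\in\kk$ be distinct modulo $\Lambda$, and let $\nu_1,\dots,\nu_k$ be arbitrary. Let $\pi=(\pi_1,\dots,\pi_k)$ be a tuple of plane partitions, that is, of finite order ideals in $\N^3$. A box $b\in\pi_a$ is given content $\mu_a+b\cdot h$. Let $v_\pi(u)$ be the number of boxes of content $u$, and put
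\[
\Psi_\pi=\prod_a\frac{z-\nu_a}{z-\mu_a}\cdot g^{v_\pi}.
\]
Let $Q=\prod(\lambda-\mu_a)$. In the Verma module of highest weight $\Psi_\emptyset$, the span of the vectors $e[Qp]\vac$ is stable under the $\psi_j$ and killed by the $f_j$. Hence $\MM_Q$ becomes a $Y$-module, which we denote by $\MM(\mu,\nu)$. The next lemma identifies it with the Yangian analogue of the MacMahon modules of \cite{FJMM}; see also \cite{P}.

\begin{lmm}\label{lem:mac}
Let $\pi'$ be obtained from $\pi$ by adding a box of content $u$.
\begin{enumerate}
\item Assume $u\notin\{\nu_a\}$, and let $x$ be a homogeneous eigenvector in an admissible module. If $x$ has weight $\Psi_\pi$ and all weights in the preceding degree have the form $\Psi_{\pi''}$, then $e_u[1]x\ne0$. If $x$ has weight $\Psi_{\pi'}$ and all weights in the next degree have that form, then $f_u[1]x\ne0$.
\item For every $\nu$, the module $\MM(\mu,\nu)$ has a basis of eigenvectors $|\pi\rangle$ with the distinct weights $\Psi_\pi$, and $e_u[1]|\pi\rangle$ is a nonzero multiple of $|\pi'\rangle$.
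\end{enumerate}
\end{lmm}
\begin{pf}
(1) A plane partition meets each half-line $(b+\Z\delta)\cap\N^3$ in an initial segment. Hence $v_{\pi''}\le v_\pi$ if and only if $\pi''\subset\pi$. Let $b\in\pi'_a$ be the added box. Then $b-\delta$ is not removable from $\pi_a$, and $b+\delta$ is not addable to $\pi_a'$. So $f_u[1]x=0$ in the first case, and $e_u[1]x=0$ in the second.

Write $\min$ for the least coordinate. We have $v_\pi(u+h_c)=\min(b+\epsilon_c)$ and $v_\pi(u-h_c)=\min(b+\delta-\epsilon_c)$. Suppose that $t$ coordinates of $b$ attain the minimum. The order of the pole of $\Psi_\pi$ at $u$ is
\[
\delta_{u,\mu_a}+\sum_c\big(v_\pi(u-h_c)-v_\pi(u+h_c)\big)=\delta_{t,3}+(3-t)-\delta_{t,1}=1 .
\]
The same holds for $\Psi_{\pi'}$, since $g(0)=-1$. Now apply \eqref{eq:local}.

(2) The operators $e[p]$ and $\Psi_\emptyset^{-1}\psi(z)$ on $\MM_Q$ do not depend on $\nu$. So we may assume that no $\nu_a$ is the content of a box. Argue by induction on the degree. By (1), every tuple of the next size gives a weight. By Lemma \ref{lem:weyl} and MacMahon's formula, these weights exhaust the next graded piece and have multiplicity one.
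\end{pf}

Take $k=1$. For $\vec s\in\N^3$ with $\vec s\cdot h=K$, let $\II_{\vec s}\subset\MM(0,K)$ be the span of the $|\pi\rangle$ with $\vec s\in\pi$. These subspaces form a chain. The following description of $\W_{\vec r}$ is the one predicted in \cite{BFM,GR,PR}.

\begin{prp}\label{prp:pit}
We have $\W^K\cong\MM(0,K)$, and every proper nonzero ideal is one of the $\II_{\vec s}$. The kernel of $\W^K\to\W_\cc$ is $\II_{\vec r}$, where $\vec r=\sum\epsilon_{c_i}$.
\end{prp}
\begin{pf}
A submodule of $\MM(0,K)$ is spanned by basis vectors. By Lemma \ref{lem:mac}, its set of partitions is closed under adding boxes, and under removing boxes of content other than $K$. A nonempty partition whose removable boxes all have content $K$ is a cuboid $[0,\vec s\,]$ with $\vec s\cdot h=K$. Hence a proper nonzero submodule is some $\II_{\vec s}$.

The vacuum of $\HH_\cc=\FF_\cc(\mu^0)$ has weight $(z-K)/z$. It is killed by $e_1=L_{-1}$, hence by all $e_j$ with $j\ge1$. By Proposition \ref{prp:univ}, $\W^K$ and $\W_\cc$ are quotients of $\MM(0,K)$.

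Put $a_i=\sum_{j<i}\epsilon_{c_j}$. The sectors of $\FF_\cc(\mu^0)$ are the images of the sets $(a_i+\N^3)\setminus(a_{i+1}+\N^3)$, which partition $\N^3\setminus(\vec r+\N^3)$. Therefore
\begin{equation}\label{eq:count}
\text{exactly $\min\vec r$ of these sectors contain $K$.}
\end{equation}
The cuboid $[0,\vec r\,]$ has $\min\vec r+1$ boxes of content $K$, so its weight is not among \eqref{eq:fock}. Hence $\W_\cc=\MM(0,K)/\II_{\vec s}$ with $\vec s\le\vec r$.

We prove $\vec s=\vec r$ by induction on $m$, the case $m=0$ being trivial. Let $\cc'=(c_1,\dots,c_{m-1})$. Setting all $b^m_{-l}$ to zero intertwines $P_{-1}$ and $D$, so it maps $\W_\cc$ onto $\W_{\cc'}$. If $\vec s\ne\vec r$, then $\vec s\le\vec r-\delta<\vec r-\epsilon_{c_m}$. The partitions avoiding $\vec s$ would then form a proper subset of those avoiding $\vec r-\epsilon_{c_m}$, contradicting surjectivity.

Finally, $\bigcap_{\vec s}\II_{\vec s}=0$, so $\W^K=\MM(0,K)$.
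\end{pf}

\section{Modules of bounded rank}\label{sec:rank}

\subsection{The spectrum of a simple module}\label{subsec:simple}

Call $(z-\mu-h_c)/(z-\mu)$ an {\it elementary factor} of colour $c$. If $\nu-\mu=a\cdot h$ with $a\in\N^3$, then $(z-\nu)/(z-\mu)$ is a product of $|a|$ elementary factors. In particular $g(z-u)$ is a product of elementary factors. A {\it ray} is a set $\mu+\N h_c$. Let $L(\Psi)$ denote the simple module of highest weight $\Psi$.

\begin{defn}\rm
An admissible module has {\it rank at most $m$} if all its weights have the form $\Psi_0g^v$ with $0\le v\le\beta$. Here $\Psi_0$ is a fixed product of elementary factors, and $\beta$ is a fixed sum of the indicator functions of $m$ sectors and of finitely many rays.
\end{defn}

\begin{prp}\label{prp:growth}
Let $\Psi$ be a product of $s$ elementary factors, with $s$ as small as possible. Let $S_1,\dots,S_s$ be the corresponding sectors. For every finite set $Z\subset\kk$, the module $L(\Psi)$ has a weight $\Psi g^v$ with $v\geq0$ and $v=\sum_i{\bf 1}_{S_i}$ on $Z$.
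\end{prp}
\begin{pf}
Let the factors have colours $c_i$ and poles $\mu_i$. Take one copy of $\Z^3$ for each coset of $\Lambda$ in $\kk$, and shift the contents on it by a representative of the coset. Points in different copies are incomparable. The content of a point determines its degree modulo $3$.

{\it Lifting the sectors.} Choose points $a_i$ of content $\mu_i$, and put $a_i'=a_i+\epsilon_{c_i}$. We claim that they can be chosen so that
\begin{equation}\label{eq:surface}
a_i'\not\ge a_j+\delta\quad\text{for all }i,j .
\end{equation}
This is the usual duality for an optimal assignment. For $i,j$ in the same copy let $t_{ij}=\min(a_i'-a_j)$; note that $t_{ii}=0$. If $w$ is a permutation preserving the copies, the vectors $a'_i-a_{w(i)}-t_{i,w(i)}\delta$ lie in $\N^3$. They express $\Psi$ as a product of $s-3\sum_it_{i,w(i)}$ elementary factors. By minimality, the sum of the $t_{ij}$ along any cycle is at most zero. Hence the sums along walks ending at $j$ have a maximum $n_j$, and $n_j\ge n_i+t_{ij}$. Replacing $a_j$ by $a_j+n_j\delta$ makes all $t_{ij}\le0$, which is \eqref{eq:surface}.

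Let $\Sigma_i=a_i+\sum_{c\ne c_i}\N\epsilon_c$ be the lift of $S_i$. List the points of $\bigcup\Sigma_i$ in order of nondecreasing degree. Let $\Omega$ be a finite initial segment, and $\eta_i=\Sigma_i\cap\Omega$. These are Young diagrams. Let $\Psi_\Omega$ be the corresponding weight \eqref{eq:fock}. Let $a$ be the next point in the list, of degree $N$ and content $u$, and suppose it lies in $n$ of the $\Sigma_i$.

{\it Boxes of content $u$.} Since $a\ge a_j$ for some $j$, condition \eqref{eq:surface} shows that no $a_i$ or $a_i'$ of degree greater than $N$ has content $u$. A removable box of $\eta_i$ has degree $N-1$ or $N$. An addable box has degree $N$ or $N+1$, or is an apex $a_i$ of degree greater than $N$. Therefore no removable box has content $u$, and the only addable boxes of content $u$ are the $n$ copies of $a$. Adding some of these copies creates no new addable box of content $u$.

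Moreover, $\Psi_\Omega$ has a pole of order exactly $n$ at $u$. Indeed, the $i$-th factor in \eqref{eq:fock} telescopes to
\[
\prod_{u'\ \mathrm{addable}}\frac{z-u'-h_{c_i}}{z-u'}\prod_{u'\ \mathrm{removable}}\frac{z-u'+h_{c_i}}{z-u'} .
\]
First suppose that $\Omega$ has no point of degree $N$. The factors with $|a_i|>N$ have no zero or pole at $u$, as noted above. The other factors have zeros in degrees $N+1$ and $N-2$, and poles in degrees $N$ and $N-1$. So only the $n$ copies of $a$ contribute at $u$. Each box of degree $N$ in $\Omega$ adds zeros and poles in degrees $N\pm1$ only, so the general case follows.

{\it Deformation.} Consider the Fock module with parameters $\mu_i+i\varepsilon$ over $\kk[[\varepsilon]]$. Over the fraction field its weights are distinct, so each tuple of diagrams gives an eigenline. Take a primitive vector on the line of $(\eta_i)$, and let $x_\Omega\in\FF_\cc(\mu)$ be its reduction modulo $\varepsilon$. It is a nonzero eigenvector of weight $\Psi_\Omega$.

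By the Chinese remainder theorem over $\kk[[\varepsilon]]$, the operators $e_u[p]$ and $f_u[p]$ lift to the deformation. The lifts add or remove a box whose content reduces to $u$. By the description of such boxes,
\[
f_u[q]\,x_\Omega=0,\qquad e_u[p_n]\cdots e_u[p_1]\,x_\Omega\in\kk\, x_{\Omega\cup\{a\}} .
\]
Apply Lemma \ref{lem:res} with all $u_j=u$, $p_j=(\lambda-u)^{j-1}$ and $q_j=(\lambda-u)^{n-j}$. Only the components $e_u[p_j]$ contribute. The lowest order term of $\sh(y)$ at $(u,\dots,u)$ is a nonzero multiple of the Vandermonde determinant. Since the pole of $\Psi_\Omega$ has order $n$, the residue is a nonzero multiple of the coefficient of $\prod_j(z_j-u)^{j-1}$ in that determinant. So the residue is nonzero.

Hence $x_\Omega$ and $x_{\Omega\cup\{a\}}$ generate the same submodule. By induction every $x_\Omega$ generates $Y\vac$, so it has nonzero image in the simple quotient $L(\Psi)$. It remains to take $\Omega$ large.
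\end{pf}

\begin{lmm}\label{lem:simple}
Let $K=\vec r\cdot h$, and let $M$ be a $Y_K$-module of rank at most $|\vec r|$. Then $\II_{\vec r}$ kills every simple graded subquotient of $M$.
\end{lmm}
\begin{pf}
Such a subquotient is $L(\Psi)$, where $\Psi=\Psi_0g^v$ is a product of elementary factors. Choose a shortest product, with $s_c$ factors of colour $c$. Proposition \ref{prp:growth} gives $\sum_i{\bf 1}_{S_i}\le\beta$. In each relevant coset of $\Lambda$, sum this inequality over the image of the cube $[0,l]^3$. A sector contributes $l^2+O(l)$ and a ray contributes $O(l)$. Hence $|\vec s|\le|\vec r|$.

The value of $\psi_0$ gives $\vec s\cdot h=K$, so $\vec s=\vec r-t\delta$ with $t\ge0$. The constant $1$ is a product of three elementary factors, one of each colour. So $\Psi$ is the highest weight of a Fock module $\FF_\cc(\mu)$ with $\sum\epsilon_{c_i}=\vec r$. This module is killed by $\II_{\vec r}$, by Proposition \ref{prp:pit}, and $L(\Psi)$ is a subquotient of it.
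\end{pf}

\subsection{The criterion}\label{subsec:crit}

\begin{thm}\label{thm:rank}
Let $K=\vec r\cdot h$. Formulas \eqref{eq:dict} make every $Y_K$-module of rank at most $|\vec r|$ into a $\W_{\vec r}$-module.
\end{thm}
\begin{pf}
Let $\chi\in\W^K$ be the basis vector of the cuboid $[0,\vec r\,]$. It generates $\II_{\vec r}$. By Lemma \ref{lem:simple}, it suffices to prove the following: if the modes of $\chi$ kill all simple graded subquotients of an admissible module $M$, then they kill $M$.

The image of $\chi$ in $\W_{\vec r+\delta}$ is a nonzero polynomial in the free fields and their derivatives. The part of top polynomial degree in the image of $\chi_{(-1)}\chi$ is the square of the top part of this polynomial. So $\chi_{(-1)}\chi\notin\II_{\vec r+\delta}$. By Proposition \ref{prp:pit}, $\chi_{(-1)}\chi$ generates $\II_{\vec r}$. Thus $\chi$ is a finite sum of vectors $a^1_{(n_1)}\cdots a^l_{(n_l)}\chi_{(-1)}\chi$.

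Expand the modes of this sum by \eqref{eq:assoc}. In that formula the degree of $a_{(n-t)}$ is bounded below, and the degree of $a_{(t)}$ is bounded above. We obtain a constant $C$ with the following property. A mode of $\chi$, acting between degrees $\le N$, is a finite sum of products of modes. Each product contains two modes of $\chi$ and passes only through degrees $\le N+C$. After $t$ iterations, each product contains $2^t$ modes of $\chi$ and passes only through degrees $\le N'=N+Ct$.

The module $M$ has a finite filtration by graded submodules whose quotients are simple or vanish in degrees $\le N'$. In these degrees every mode preserves the filtration, and a mode of $\chi$ lowers it strictly. So the products vanish once $2^t>\dim M_{\le N+Ct}$. This proves the assertion when $M$ has subexponential growth. The case $t=1$ also shows that the class of modules killed by $\chi$ is closed under extensions.

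In general, let $M'$ be the largest graded submodule killed by $\chi$. Suppose $M'\ne M$. An eigenvector of lowest degree in $M/M'$ generates a highest weight module. It has subexponential growth by Lemma \ref{lem:weyl}, so it is killed by $\chi$. Then so is its preimage in $M$, a contradiction.
\end{pf}

\section{The action of $\W_{\vec r}$ on critical cohomology}\label{sec:action}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

All our constructions are defined over $F$, so we may extend scalars to $\kk=\overline F$. By Propositions \ref{prp:hecke} and \ref{prp:univ}, $\W^K$ acts on $V$, with the same submodules as $Y$. We must show that $\II_{\vec r}$ acts by zero.

By Krull's intersection theorem, $V$ embeds into the product of the admissible modules $M=V/\mathfrak m^tV$, where $\mathfrak m$ runs over the maximal ideals of $R$ and $t\ge1$. By Theorem \ref{thm:rank} it suffices to show that each $M$ has rank at most $|\vec r|$.

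The ideal $\mathfrak m$ gives values $\mu_a,\nu_a\in\kk$. A nonzero term of $\det\bar\Phi$ matches the $\nu_a$ with the $\mu_b$ modulo $\Lambda$. So $\Psi_0=\prod(z-\nu_a)/(z-\mu_a)$ is a product of elementary factors.

Now apply the localization theorem \cite[Theorem 6.2]{GKM} to a maximal torus of $GL_n\times\T$ acting on the stable locus. The cohomology is supported on the Lie algebras of the stabilizers of critical points; in case (a), of critical points over $0\in X_n^0$. Therefore each weight of $M$ has the form $\Psi_0g^v$, where $v$ is the dimension function of a $\kk$-grading on such a critical representation. In this grading $B_c$ has degree $h_c$ and $I_a$ has degree $\mu_a$. It remains to bound $v$ independently of $n$.

(a) The representation is a graded quotient of $\mathcal E$ on which $G(x_1x_2x_3)$ is invertible. So it is a quotient of $\mathcal E/x^{\vec r}\mathcal E$. This module has a finite graded filtration whose quotients are shifts of $\C[x_1,x_2,x_3]/\mathfrak p$, with $\mathfrak p$ a homogeneous prime containing some $x_c$. Any two of the $h_c$ are linearly independent over ${\bf Q}$, so $\mathfrak p$ is generated by variables. The prime $(x_c)$ occurs $r_c$ times, since $r_c$ is the order of $\det\bar\Phi$ along $x_c=0$. Each such quotient contributes a sector, and every other quotient contributes at most a ray.

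(b) For each factorization $\omega_a=\omega''x_c\omega'$ consider the vector $\omega'(B)I_a$, and give it colour $c$. Let $E_0$ be the span of these $|\vec r|$ vectors. The critical equations for the $B$'s show that all commutators $[B_c,B_{c'}]$ take values in $E_0$. The equations for the $J_a$ show that $\omega_a(B)I_a\in E_0$. Hence $B_c$ maps each vector of colour $c$ into $E_0$.

Put $E_{j+1}=E_j+\sum_cB_cE_j$. By stability this filtration is exhaustive. On the associated graded space the $B_c$ commute, and $B_c$ kills the generators of colour $c$. So $v$ is bounded by the sum of the indicator functions of $|\vec r|$ sectors, one for each generator. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:vacuum}}

Here $\nu_a=\mu_a+\vec r_a\cdot h$, and $\kk$ is the algebraic closure of the fraction field of $R$. Call a tuple $\pi$ {\it allowed} if $\vec r_a\notin\pi_a$ for all $a$. We show that both modules in (1) are quotients of $\MM(\mu,\nu)$ in which exactly the allowed tuples survive. This gives an isomorphism over $\kk$ matching the vacuum vectors. Since both modules are cyclic, it is defined over the fraction field.

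\medskip
{\it The tensor product.} On $\W(\omega)$ we have
\[
D=\sum_a\big(D^{(a)}+\mu_an_a\big)+\sigma\sum_{a<b}\sum_{l>0}lP^{(b)}_{-l}P_l^{(a)},
\]
where $n_a$ is the degree in the $a$-th factor. In degree one the eigenvalues are the $\mu_a$. So $Y\vac$ is a quotient of $\MM(\mu,\nu)$.

The last sum is strictly triangular for the grading by $(n_1,\dots,n_k)$. Replace $\mu$ by $t\mu$ and let $t\to\infty$. In each total degree, $D$ is conjugate to its block diagonal part by a matrix $1+O(1/t)$. Consider the limit of $Y\vac$ in the Grassmannian of each graded piece. It is stable under the projections to the blocks, under $\sum_aD^{(a)}$, and under $P_{-1}$. Hence it is stable under each $P^{(a)}_{-1}$ and each $e_j^{(a)}$, so it is everything. Thus $Y\vac=\W(\omega)$. By \eqref{eq:count} only allowed tuples survive. By the dimension count in Proposition \ref{prp:pit}, all of them do.

\medskip
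{\it The fixed points.} Let $\iota:N_n\to X_n$ be the locus $J=0$. The critical locus of $\sw_0$ on $N_n$ is the Quot scheme of $\mathcal O_{\C^3}^k$. By \cite[Lemma 4.1]{BF}, the fixed points of the Calabi--Yau torus on $\mathrm{Hilb}(\C^3)$ are the monomial ideals, and their tangent spaces have no invariants. So the critical points of $\sw_0$ on $N_n^\T$ are the tuples $\pi$, and they are nondegenerate. The fixed critical points of $\sw$ in $\varpi^{-1}(0)$ are the allowed tuples.

Let $\pi$ be allowed. Near $\pi$, the space $X_n^\T$ is a vector bundle over $N_n^\T$ with fibre coordinates
\[
\theta_{a,t}=J_aB^{\vec r_a-t\delta}I_a,\qquad \vec r_a-t\delta\in\pi_a .
\]
Here $t\geq1$, and the monomial in the $B_c$ is ordered in any fixed way. The Morse lemma with parameters gives local coordinates $(y,\theta)$ in which $\sw=\sum y_i^2+H(\theta)$, where $H(\theta)$ is the critical value of $\sw$ for fixed $\theta$.

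Scale $B_1$ with weight $1$ and $J_a$ with weight $1-(\vec r_a)_1$. This action fixes $\pi$. It gives weight $1$ to $\sw$, hence to $H$, and weight $1-t\le0$ to $\theta_{a,t}$. Therefore $H=0$ and
\begin{equation}\label{eq:morse}
\sw=\sum y_i^2\quad\text{on $X_n^\T$ near }\pi .
\end{equation}
So the costalk of the vanishing cycles at $\pi$ is one-dimensional, and pushforward from $\theta=0$ is an isomorphism on costalks.

After localization, pushforward from the fixed locus is an isomorphism on critical cohomology, with or without supports. Hence $(V^\circ_\Phi)_\loc$ has a basis indexed by the allowed tuples, with weights $\Psi_\pi$.

\medskip
{\it Cyclicity.} Let $V'$ be the localized punctual cohomology of $(N_n,\sw_0)$, summed over $n$. It has a basis indexed by all tuples. By the above, $\iota_*:V'\to(V_\Phi^\circ)_\loc$ is diagonal in these bases and nonzero on allowed tuples. The preimages of $N_n$ and $N_{n+1}$ in $C_n$ coincide. They define an operator $e_0$ on $V'$, and $\iota_*$ commutes with $e_0$ by base change along the smooth map $\pr_1$.

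The pair $(V',e_0)$ does not depend on the words $\omega_a$. Let $\pi'$ be obtained from $\pi$ by adding a box. Take first all words equal to $x_3^l$, with $l$ larger than the size of $\pi'$. Then Lemma \ref{lem:mac}(1) shows that the matrix coefficient of $e_0$ from $\pi$ to $\pi'$ is nonzero. So it is nonzero in $V'$. It is therefore nonzero for the original words whenever $\pi'$ is allowed.

Thus the vacuum generates $(V_\Phi^\circ)_\loc$. The weights in degree one show that $e[Qp]\vac=0$. So the module is a quotient of $\MM(\mu,\nu)$, and (1) is proved.

\medskip
{\it The full cohomology.} Suppose that $\min\vec r_a=0$ for all $a$. By \S\ref{subsec:proof}(b) and \eqref{eq:count}, a fixed critical representation has no vector of weight $\nu_a$. Hence $J=0$, and the representation is one of the tuples $\pi$. All fixed critical points thus lie in $\varpi^{-1}(0)$, and the localization theorem gives the isomorphism.

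Suppose instead that $l=\min\vec r_a>0$ for some $a$. Let $\pi_a=[0,\vec r_a-\delta]$, and let the other $\pi_b$ be empty. Let $X'\subset X_n^\T$ be the open and closed subset on which $\VV$ has the same character as at $\pi$. Put $\mathcal P=\varpi_*\varphi_{\sw|X'}$. The only critical point in $X'\cap\varpi^{-1}(0)$ is $\pi$. By \eqref{eq:morse}, the critical locus near $\pi$ is a manifold of dimension $l$. It is embedded by $\varpi$, because the $\theta_{a,t}$ are functions on $X_n^0$.

So near $0$ the complex $\mathcal P$ is the constant perverse sheaf on this manifold, and its costalk at $0$ lies in degree $l$. By the decomposition theorem and the exactness of vanishing cycles, $\mathcal P$ is the direct sum of its shifted perverse cohomology sheaves. Hence the basis vector of $\pi$ maps into $H^l(X_n^0,{}^pH^0\mathcal P)$. This group vanishes by Artin's theorem, since $X_n^0$ is affine and $l>0$. This proves (2). \hfill$\blacksquare$

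\subsection{Comparison for $V_{1,1,1}$}

We prove Proposition \ref{prp:sharp}. Relabel the colours so that $\cc=(1,2,3)$, and put $y_i=b^i/\kappa_i$. The two screening operators are $\oint e^\alpha$ and $\oint e^\beta$, where
\[
\alpha=(y_1-y_2)/h_3,\qquad \beta=(y_2-y_3)/h_1,\qquad (\alpha,\alpha)=(\alpha,\beta)=(\beta,\beta)=1 .
\]
By Witt's theorem there is an isometry $\vartheta$ of the span of the $b^i$ that exchanges $\alpha$ and $\beta$. It preserves $\W^{scr}_{1,1,1}$, so $U'=\vartheta(U)$ lies in this algebra. We show that $U_1'$ does not map the cohomology in degree one into $R$.

Regard $P_1,L_1,U_1'$ as linear forms on the span of the $b^i_{-1}\vac$. Let $\Delta(\mu)$ be their determinant. Its part of degree three is the Jacobian of the derivative-free parts of $P,T,U'$, evaluated at $y=\mu$. For $P,T,U$ these parts are multiples of $\sum_i\kappa_iy_i^j$, $j=1,2,3$. Their Jacobian is proportional to
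\[
\alpha\beta(y_1-y_3)=\alpha\beta(h_3\alpha+h_1\beta).
\]
The isometry $\vartheta$ fixes the quadratic part of $T$ and changes the sign of $P$, which is a multiple of $\alpha-\beta$. So the leading part of $\Delta$ is a nonzero multiple of $\alpha\beta(h_1\alpha+h_3\beta)$. This is not divisible by $y_1-y_3$. Hence $\Delta$ does not vanish identically on the hyperplane $\mu_1=\mu_3+h_3$.

On the other hand, the formula for $D$ gives
\[
\sum_j\langle0|f_jb^i_{-1}\vac\, z^{-j-1}=-\frac{\kappa_i}{z-\mu_i}\prod_{l>i}\frac{z-\mu_l-h_l}{z-\mu_l}.
\]
At the generic point of this hyperplane none of the three functions has a pole at $\mu_1$. So $\det(f_0,f_1,f_2)$ vanishes there.

The potential vanishes on the submanifold $\{B_i=0,\ I_l=0\text{ for }l\ne i\}$ of $X_1$, which therefore defines a class $v_i\in V_{1,1,1}(1)$. Since $C_0={\bf P}^2$,
\[
\tilde f[\lambda^j]\,v_i=-h_i\int_{{\bf P}^2}\lambda^j\prod_{l\ne i}(\lambda-\mu_l)=-h_i\mu_i^j .
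\]
Suppose that all $U_1'v_i$ lie in $R$. Inverting a Vandermonde matrix gives $U_1'=\gamma_0f_0+\gamma_1f_1+\gamma_2f_2$ in degree one, where the $\gamma_j$ have poles only along $\mu_i=\mu_l$. Since $P_1=-f_0$ and $L_1=-f_1$, we get $\Delta=\gamma_2\det(f_0,f_1,f_2)$. This vanishes on the hyperplane, a contradiction. \hfill$\blacksquare$

\appendix
\section{The proof of Proposition \ref{prp:hecke}}\label{app}

Adding zero representations embeds all the $X_n^0$ under consideration into one affine quotient $X^0$, on which $\sw$ is a function. By \cite[Theorem 8.6.7]{CG},
\[
H^{BM}_\T(X_n\times_{X^0}X_{n'})\cong\Ext^*_\T(\varpi_*\C_{X_n},\varpi_*\C_{X_{n'}}),
\]
and convolution corresponds to composition. Vanishing cycles commute with $\varpi_*$. So, as in \cite{VV}, the convolution algebra acts on the complexes $\varpi_*\varphi_\sw$, and hence compatibly on $V_\Phi^\circ$ and $V_\Phi$. The operators \eqref{eq:hecke} come from this algebra.

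The last two relations in \eqref{eq:Y} follow from $\pr_2^*\VV=\pr_1^*\VV+\LL$. Also $\sigma\psi_0=\sum(\mu_a-\nu_a)=-K$, by the homogeneity of $\det\bar\Phi$.

\subsection{The commutator}

We follow the method of \cite{Na,Ne}. A stable representation has no nonzero map to the one-dimensional unframed zero representation. So its extensions by that representation form a vector bundle of rank $2n+k$ on $X_n$, and $C_n$ is the projectivization of this bundle.

The products $\tilde f\tilde e$ and $\tilde e\tilde f$ on $X_n$ are supported on $C_n\times_{X_{n+1}}C_n$ and on $C_{n-1}\times_{X_{n-1}}C_{n-1}$. Both have expected dimension $\dim X_n-4$, and the second is smooth of that dimension.

Away from the diagonal of $X_n\times X_n$ the two fibre products are isomorphic. In one direction, divide the common extension by the two distinct lines. In the other, take the fibre product over the common quotient; it is stable because the two extension classes are independent. This isomorphism matches the line bundles. Hence $[\tilde f[q],\tilde e[p]]$ is supported on the diagonal, so it is multiplication by a class in $H^*_\T(X_n)$. We find this class by applying the commutator to $1$.

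The variety $C_{n-1}$ is the zero locus of a regular section on ${\bf P}(\VV)\to X_n$, given by the restrictions of the $B_c$ and $J_a$ to $\LL$. The projective bundle formula gives, on $X_n$,
\begin{align*}
\pr_{1*}q(\lambda)&=\oint q(w)\mathsf A(w),&\mathsf A(w)&=\prod_a\frac1{w-\mu_a}\prod_i\frac{w-\lambda_i}{\prod_c(w-\lambda_i-h_c)},\\
\pr_{2*}p(\lambda)&=(-1)^{k+1}\oint p(z)\mathsf B(z),&\mathsf B(z)&=\prod_a(z-\nu_a)\prod_i\frac{\zeta(z-\lambda_i)}{z-\lambda_i}.
\end{align*}
Consequently both $\tilde f[q]\tilde e[p]\,1$ and $\tilde e[p]\tilde f[q]\,1$ are given by
\[
(-1)^{k+1}\oint\!\!\oint p(z)q(w)\,\mathsf B(z)\mathsf A(w)\,\frac{\zeta(z-w)}{z-w},
\]
expanded for $|z|\gg|w|$ in the first case and for $|w|\gg|z|$ in the second. Since $\zeta(0)=\sigma$ and $\mathsf A\mathsf B=\psi$, the difference is $(-1)^{k+1}\sigma\oint pq\psi$. This is the first relation in \eqref{eq:Y}.

\subsection{The remaining relations}

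Let $\tau:[\mathfrak{gl}_l^3/GL_l]\to M_l$ be the map to the affine quotient. Let $\oplus:M_l\times X_n^0\to X^0_{n+l}$ be the direct sum map, which is finite. Pullback and proper pushforward along the correspondence of stable extensions \cite[\S5.3]{RSYZ} give morphisms, up to shift,
\[
\oplus_*(\tau_*\C\boxtimes\varpi_*\C_{X_n})\to\varpi_*\C_{X_{n+l}} .
\]
They are associative with respect to the relative Hall product of \cite{DM}. The operator $\tilde e[p]$ comes from the element of $\Ext_\T^*(\C_0,\tau_*\C)$, for $l=1$, given by $p(\lambda)$ times the class of the origin of $\C^3$. By associativity, a noncommutative polynomial $y$ of degree $l$ in the $\tilde e[p]$ comes from the corresponding Hall product $[y]\in\Ext^*_\T(\C_0,\tau_*\C)$.

Apply vanishing cycles. They commute with $\tau_*$ by \cite{DM}. By the Thom--Sebastiani theorem, the action of $y$ on $\varpi_*\varphi_\sw$ depends only on the image of $[y]$ in $\Ext^*_\T(\C_0,\tau_*\varphi_{\sw_0})$. The complex $\tau_*\varphi_{\sw_0}$ is supported on $\mathrm{Sym}^l\C^3$, whose only point fixed by the Calabi--Yau torus is $0$. So after tensoring with $F$, this $\Ext$ group becomes the degree $l$ part of the COHA of $\C^3$, with scalars extended to $R$. The class of the origin of $\C^3$ becomes $-\sigma$.

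By (Y2), the $e[p]$ therefore satisfy all relations of $Y^+$, already as morphisms between the complexes $\varpi_*\varphi_\sw$ over $F$. The morphisms $\tilde f[p]$ are Verdier dual to the $\tilde e[p]$, so they satisfy the opposite relations. \hfill$\blacksquare$

\end{document}
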